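\documentclass[a4paper,10pt]{amsart}
\usepackage{amsfonts,amsthm,amsmath,amssymb}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\newcommand{\oK}{\overline{K}}
\newcommand{\oKp}{\overline{K'}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{A-trails and short obstacles in plane Eulerian graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{05C45 (primary), 05C10, 05C85 (secondary)}
\keywords{A-trail, Euler tour, plane graph, Tutte cycle}

\begin{document}

\begin{abstract}
An A-trail of a plane graph is an Euler tour that always takes the sharpest left or right turn. Fleischner conjectured that every 4-connected plane Eulerian graph has one. We prove this up to triangles: such a graph has a closed trail of this kind that omits only the boundaries of some triangular faces, all of whose vertices have degree at least six. In particular, the conjecture holds whenever each triangular face has a vertex of degree four. With no connectivity assumption, we show that an A-trail exists if every closed curve that can obstruct it passes through at least four vertices. The number four is best possible.
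\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A connected plane graph with even degrees can always be drawn in one stroke without crossings. One may ask for more: that on arriving at a vertex the tour always leave it along one of the two neighboring edges. Such tours are called \emph{A-trails}. A.~Kotzig~\cite{Kotzig} showed that they exist in all connected 4-regular plane graphs.

Vertices of degree six or more, which we call \emph{heavy}, change the picture. An A-trail need not exist, and S.~Bent and U.~Manber~\cite{BM} proved that deciding its existence is NP-complete. By a theorem of L.~Andersen and H.~Fleischner~\cite{AF}, this remains so for simple 3-connected graphs. On the positive side, A-trails exist in simple 2-connected outerplane Eulerian graphs; see~\cite{AFR} for this and related sufficient conditions.

The subject has two central conjectures (see~\cite[Ch.~VI]{Fleischner} and~\cite{AFR}). The first says that every simple Eulerian triangulation of the sphere has an A-trail. It is equivalent to Barnette's conjecture on Hamiltonian cycles (cf.~\cite{BFFS}), and so follows from the recent proof of the latter by OpenAI~\cite{OpenAI}, of which Z.~Li~\cite{Li} has given an exposition. The second, due to Fleischner, says that every 4-connected plane Eulerian graph has an A-trail. Here the faces may have any length, whereas the counting argument of~\cite{OpenAI} uses that they are all triangles.

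In this paper we treat faces of arbitrary length and vertices of arbitrary degree. We prove Fleischner's conjecture for all graphs with no \emph{heavy triangle}, that is, no triangular face with three heavy vertices. For an arbitrary 4-connected plane Eulerian graph we find a closed trail, turning as an A-trail does, that omits only the boundaries of some heavy triangles (Corollary~\ref{cor:four}). We do not know how to absorb these triangles, so the conjecture in its full generality remains open.

Connectivity enters the proof only through certain closed curves, which we call \emph{obstacles}. These pass alternately through vertices and through faces of one color of the checkerboard coloring. We show that a connected plane Eulerian graph has an A-trail as soon as every obstacle consisting of heavy vertices has at least four of them (Corollary~\ref{cor:girth}). This contains Kotzig's theorem, and it is false with three in place of four.

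Our starting point is Tutte's theorem on cycles in plane graphs~\cite{Tutte}, applied to the dual graph. Coloring the vertices of a plane graph by the two sides of such a cycle is a known device. It was used by Z.~Li and B.~Mohar~\cite{LM} for planar digraphs, and by K.~Knauer, C.~Rambaud and T.~Ueckerdt~\cite{KRU} for partitions into triangle-forests. The description of A-trails by vertex colorings is classical as well~\cite[Ch.~VI]{Fleischner}. In our situation a single Tutte cycle may leave out large pieces of the graph. The main step is to show that any such piece bordered by faces of both colors can be entered by a further cycle.

\subsection*{Plan of the paper}
Section~\ref{sec:states} translates the problem into a connectivity question on the dual graph and introduces obstacles. In Section~\ref{sec:tutte} we carry out the construction with Tutte cycles, assuming that all short obstacles surround triangular faces. In Section~\ref{sec:main} we drop this assumption for the obstacles that contain a vertex of degree four, and obtain the main theorem. Section~\ref{sec:misc} discusses sharpness, an algorithm, and the remaining problem.

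\section{A-trails and obstacles}\label{sec:states}

\subsection{Definition of A-trails}

Graphs are finite, and may have loops and multiple edges unless they are called simple. A plane graph is a graph embedded in the sphere. A 2-connected graph is understood to have no loops and at least three vertices.

Throughout the paper $G$ is a \emph{plane Eulerian graph}: a connected plane graph with at least one edge and with all degrees even. We color its faces black and white so that each edge separates faces of different colors. The corners around a vertex are then alternately black and white.

There are two ways of splitting the half-edges at a vertex into pairs of neighbors in the cyclic order. We may pair the two sides of each white corner; when the pairs are pulled apart, a passage opens between all the black corners. In this case we say that the vertex is colored \emph{black}. Pairing the two sides of each black corner colors it \emph{white}. For a vertex of degree two these pairings coincide, and its color plays no role.

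\begin{definition}
A \emph{state} of $G$ is a coloring of its vertices black and white. Pulling apart the pairs at all vertices turns $G$ into a family of disjoint simple closed curves, called the \emph{trails} of the state. If there is only one trail, it is called an \emph{A-trail} of $G$.
\end{definition}

We recall Kotzig's theorem together with its short proof.

\begin{lemma}[\cite{Kotzig}]\label{l:kotzig}
If all degrees of $G$ are two or four, then $G$ has an A-trail.
\end{lemma}

\begin{proof}
Take a state with the fewest trails. If there are at least two, then by connectedness two different trails pass through a common vertex, which has degree four. Changing its color merges them into one trail, a contradiction.
\end{proof}

\subsection{States on the dual graph}

Let $D$ be the dual graph of $G$. To keep the two graphs apart, we call the vertices of $D$ \emph{nodes} and its faces \emph{cells}. Thus nodes are the faces of $G$ and have fixed colors, which form a bipartition of $D$. Cells are the vertices of $G$, and their colors are chosen by a state.

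\begin{definition}
Fix a state. Two black nodes are \emph{linked} if they are the ends of a sequence of black nodes in which any two consecutive ones are incident with a common black cell. Linked white nodes are defined in the same way, using white cells. The equivalence classes of nodes are called \emph{linking classes}.
\end{definition}

\begin{lemma}\label{l:count}
The number of trails of a state is one less than the number of its linking classes.
\end{lemma}

\begin{proof}
Pulling apart the pairs at a vertex merges precisely the incident faces that have the color of this vertex. So the linking classes correspond to the regions into which the trails cut the sphere. A family of $k$ disjoint simple closed curves cuts it into $k+1$ regions.
\end{proof}

All our links will come from the following observation. Two edges at a node divide the corners at this node into two \emph{sectors}.

\begin{lemma}\label{l:sector}
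Let $P$ be a path or a cycle in $D$. Suppose that at every white node incident with two edges of $P$, one of the two sectors contains only black cells. Then all black nodes of $P$ are linked. The same holds with the colors exchanged.
\end{lemma}

\begin{proof}
Go through the edges of such a sector in their cyclic order. Their other ends are black nodes, and any two consecutive ones are incident with a common black cell.
\end{proof}

\subsection{Obstacles}

Put a point in each black face of $G$ and join it to the vertices of this face, by one arc through each corner. This gives a plane bipartite graph, the \emph{black incidence graph}. The white incidence graph is defined likewise.

\begin{definition}
An \emph{obstacle} is a cycle in the black or the white incidence graph; two parallel edges count as a cycle. Its \emph{length} is the number of vertices of $G$ on it. An obstacle is \emph{short} if its length is at most three, and \emph{heavy} if all vertices of $G$ on it have degree at least six.
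\end{definition}

An obstacle is a simple closed curve that meets $G$ only in vertices. At each of these vertices, both sides of a black obstacle contain a white corner, and hence at least two half-edges. If all its vertices are colored black, the obstacle avoids the trails and separates them. The same is true with the colors exchanged, which explains the name.

\begin{example}
Let $G$ consist of one vertex and three nested loops. The two faces between consecutive loops have different colors, and each has two corners. So the vertex lies on a black and on a white obstacle of length one, and $G$ has no A-trail.
\end{example}

By a \emph{triangle} we mean a face bounded by a cycle of length three. It is \emph{heavy} if its three vertices are. If the three faces across the sides of a triangle are distinct, then the curve running just outside these sides is an obstacle of length three. Such obstacles are called \emph{trivial}. The triangle is the only node on one side of its trivial obstacle.

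\begin{lemma}\label{l:four}
If $G$ is simple and 4-connected, then all its short obstacles are trivial.
\end{lemma}

\begin{proof}
Deleting the vertices of a short obstacle leaves $G$ connected, so one side of the obstacle contains no vertex. Every edge on this side joins two vertices of the obstacle, and each of these vertices has at least two half-edges there. As $G$ is simple, the length is three and the side contains exactly three edges. They bound a triangle, around which the obstacle runs.
\end{proof}

\section{Tutte cycles in the dual graph}\label{sec:tutte}

The goal of this section is the following statement, in which no distinction is made yet between heavy and other vertices.

\begin{theorem}\label{thm:core}
Suppose that $G$ has a vertex of degree at least four and that all short obstacles of $G$ are trivial. Then $G$ has a state in which every trail but one is the boundary of a triangle surrounded by a trivial obstacle.
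\end{theorem}

The idea is already visible in a special case.

\begin{remark}
Suppose that $D$ has a Hamiltonian cycle. Color the cells on one side of it black and those on the other side white. By Lemma~\ref{l:sector} there are just two linking classes, so we get an A-trail. Of course, this requires $G$ to have equally many black and white faces.
\end{remark}

Until the end of the section $G$ satisfies the assumptions of Theorem~\ref{thm:core}. As there are no obstacles of length one, the boundary walk of a cell passes through each node at most once. Hence $D$ has no cut vertex, and a vertex of $G$ of degree at least four gives a cell with at least four nodes. Being bipartite, $D$ has no loops. Thus $D$ is 2-connected.

\subsection{Tutte's theorem}

We use Tutte's theorem~\cite{Tutte} in a form that follows from C.~Thomassen's theorem on paths~\cite{Thomassen} (see also~\cite{CN}). Let $B$ be a simple 2-connected plane graph, $Z$ the boundary of a face, $x$ a vertex of $Z$, $e$ an edge of $Z$, and $u\ne x$ a vertex of $B$. Then there is a path $P$ from $x$ to $u$ through $e$ such that every component of $B-V(P)$ has at most three neighbors on $P$, and at most two if it meets~$Z$.

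\begin{lemma}\label{l:tutte}
Let $B$ be a 2-connected plane graph, $Z$ the boundary of a face, and $x\ne y$ two vertices of $Z$. Then $B$ has a cycle $C$ of length at least three through $x$ and $y$ such that every component of $B-V(C)$ has at most three neighbors on $C$, and at most two if it meets $Z$.
\end{lemma}

\begin{proof}
Deleting parallel copies of edges keeps all vertices of $Z$ on one face, so we may assume that $B$ is simple. Choose an edge $xu$ of $Z$, and an edge $e\ne xu$ of $Z$ incident with $y$. Take $P$ as above and add the edge $xu$ to it.
\end{proof}

\subsection{Admissible pairs and their pockets}

Let $U$ be a set of nodes. The components of $D-U$ will be called \emph{pockets}. For a pocket $K$, let $N(K)\subset U$ be the set of its neighbors. Let $\oK$ be the plane subgraph of $D$ formed by the nodes of $K\cup N(K)$ and the edges having at least one end in $K$.

\begin{definition}\label{def:adm}
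A pair $(\sigma,U)$, consisting of a state and a set of nodes, is \emph{admissible} if the following conditions hold:
\begin{itemize}
\item[(a)] $U$ induces a connected subgraph of $D$ and contains at least two nodes of each color;
\item[(b)] any two nodes of $U$ of the same color are linked;
\item[(c)] for every pocket $K$, all cells incident with nodes of $K$ have the same color;
\item[(d)] for every pocket $K$ we have $|N(K)|\le3$, and any two nodes of $N(K)$ are incident with a common face of $\oK$.
\end{itemize}
\end{definition}

\begin{lemma}\label{l:start}
An admissible pair exists.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{l:tutte} to $D$, with any choice of $Z$, $x$ and $y$. The resulting cycle $C$ has length at least four, since $D$ is bipartite. Put $U=V(C)$, and color the cells on one side of $C$ black and the others white. Conditions (a) and (c) are clear, and (b) follows from Lemma~\ref{l:sector}. A pocket has at most three neighbors, so any two of them are joined by an arc of $C$ containing no third one. This gives~(d).
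\end{proof}

Condition (d) ensures that a pocket has a well-defined outside.

\begin{lemma}\label{l:outer}
Let $K$ be a pocket of an admissible pair. Then $|N(K)|\ge2$, and $\oK$ has a face $\Phi$ that is incident with all nodes of $N(K)$ and contains all nodes and edges of $D$ not belonging to $\oK$.
\end{lemma}

\begin{proof}
The first claim holds because $D$ is 2-connected and $|U|\ge4$.

Let $j\in\{2,3\}$. There cannot be distinct nodes $u_1,\dots,u_j$ of $N(K)$ and distinct faces $F_1,\dots,F_j$ of $\oK$ such that $F_i$ is incident with $u_i$ and $u_{i+1}$, indices being taken modulo $j$. Indeed, arcs drawn through these faces would form a simple closed curve meeting $\oK$ only in $u_1,\dots,u_j$. Since $K$ is connected and every edge of $\oK$ has an end in $K$, one of the two open disks bounded by this curve would be disjoint from $\oK$. But this disk meets all the faces $F_i$.

By (d) and the case $j=2$, each pair of nodes of $N(K)$ lies on exactly one face of $\oK$. If there are three pairs, then by the case $j=3$ two of these faces coincide. This face is incident with all three nodes, so it is the face of the third pair too. Thus one face $\Phi$ is incident with all of $N(K)$, and any other face is incident with at most one node of $N(K)$. The rest of $D$ meets $\oK$ only in $N(K)$, so by 2-connectivity no part of it lies in those other faces.
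\end{proof}

There are two kinds of pockets, according to the colors of their neighbors. The first kind is small.

\begin{lemma}\label{l:mono}
Let $K$ be a pocket of an admissible pair. If all nodes of $N(K)$ have the same color, then $K$ consists of a single node, which is a triangle surrounded by a trivial obstacle.
\end{lemma}

\begin{proof}
No node of $N(K)$ is a cut vertex of $\oK$, so the boundary walk of $\Phi$ passes through each of them exactly once. They cut it into two or three walks whose inner nodes lie in $K$. All edges at $K$ belong to $\oK$, so each of these walks runs along a single cell contained in $\Phi$.

By (a), each node $u\in N(K)$ has an edge outside $\oK$, and this edge lies in $\Phi$. The cells of the two walks meeting at $u$ therefore occupy different corners at $u$, and so they are different cells. Hence these cells and the nodes of $N(K)$ form a short obstacle. It can be drawn alongside the boundary of $\Phi$. So the nodes on one of its sides are exactly those of $K$, and the other side contains $U\setminus N(K)$.

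By assumption this obstacle is trivial, so one of its sides contains only the triangle that it surrounds. By (a), the set $U\setminus N(K)$ contains at least two nodes. Hence that triangle is~$K$.
\end{proof}

\subsection{Entering a pocket}

We now come to the main step.

\begin{lemma}\label{l:grow}
Suppose that an admissible pair $(\sigma,U)$ has a pocket $K$ such that $N(K)$ contains nodes of both colors. Then there is an admissible pair $(\sigma',U')$ with $U\subsetneq U'$.
\end{lemma}

\begin{proof}
By symmetry, assume that the cells incident with $K$ are black. Choose a white node $w$ and a black node $p$ in $N(K)$. Let $q$ be the third node of $N(K)$; if there is none, all mentions of $q$ below should be ignored. Let $\Phi$ be the face given by Lemma~\ref{l:outer}.

We begin with two observations. First, \emph{every black node of $K$ is linked to $p$ in $\sigma$}. This is Lemma~\ref{l:sector} applied to a path through $K$ from this node to $p$.

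Second, we shall only add nodes of $K$ to $U$, so each new pocket $K'$ satisfies $\oKp\subset\oK$. Let $\Phi'$ be the face of $\oKp$ containing $\Phi$. Say that a node $x\in N(K')$ \emph{escapes} if it is joined to one of $w,p,q$ by a path, possibly of length zero, that meets $\oKp$ only in $x$. Since $w,p,q$ are incident with $\Phi$, a node that escapes is incident with $\Phi'$. So \emph{the second half of} (d) \emph{holds for $K'$ if all its neighbors escape}.

\smallskip
\emph{Case 1: $w$ has only one neighbor $c$ in $K$.} Put $\sigma'=\sigma$ and $U'=U\cup\{c\}$. The node $c$ is black, so it is linked to $p$. Conditions (a)--(c) follow. Each new pocket $K'$ has $N(K')\subset\{c,p,q\}$. The nodes $p$ and $q$ escape trivially, and $c$ escapes along an edge $cw$. This gives~(d).

\smallskip
\emph{Case 2: $w$ has at least two neighbors in $K$.} Put $J=\oK-q$. Since $J-w$ is connected, all edges of $J$ at $w$ lie in one block $B$ of $J$. This block has at least three nodes, so it is 2-connected. Each component $M$ of $J-V(B)$ has exactly one neighbor $c_M$ in $B$ within the graph $J$, and $c_M\ne w$. If $p\notin B$, let $M_p$ be the component containing $p$, and put $c=c_{M_p}$. If $p\in B$, put $M_p=\varnothing$ and $c=p$.

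Let $\Psi$ be the face of $B$ containing $\Phi$, and let $Z$ be its boundary. We claim that all of $D$ outside $B$ lies in $\Psi$. This is clear for the part outside $\oK$. It holds for $q$ and for $M_p$, because $q$ and $p$ are incident with $\Phi$. Any other component $M$ is adjacent to $q$, since otherwise $c_M$ would be a cut vertex of $D$; so it lies in $\Psi$ too. Every edge of $\oK$ outside $B$ has an end at $q$ or in one of these components, and the claim follows. In particular, a node of $B$ that has an edge outside $B$ lies on $Z$. This applies to $w$ and to~$c$.

Take a cycle $C\subset B$ through $w$ and $c$ as in Lemma~\ref{l:tutte}. Call the side of $C$ not containing $\Psi$ its \emph{interior}. All nodes of $B-V(C)$, and hence all nodes in the interior, belong to $K$. The cells in the interior are faces of $B$, so they are incident with $K$ and are black. Let $\sigma'$ be obtained by recoloring them white, and put $U'=U\cup V(C)$. Then $U'\ne U$, and (a) holds because $w\in C$.

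Let us check (b). By Lemma~\ref{l:sector}, applied to the interior sectors, the white nodes of $C$ are linked in $\sigma'$. One of them is $w$, and no white cell has been lost. So all white nodes of $U'$ are linked.

Next, all white nodes of the path $C-w$ belong to $K$; it is here that we use that $p$ is black and $q\notin C$. Their exterior sectors are still black, so all black nodes of $C$ are linked in $\sigma'$. Now take any two black nodes of $U'$. They were linked in $\sigma$, both being linked to $p$, and neither lies in the interior. If a sequence linking them uses an interior cell, then it enters and leaves the interior through black nodes of $C$. We replace its part between the first and the last node on $C$ by a sequence that is valid in $\sigma'$. This proves~(b).

The old pockets other than $K$ lie in $\Psi$, so neither their neighbors nor the colors of their cells have changed. A new pocket $K'$ lies on one side of $C$. Its cells are all white if this side is the interior, and all black otherwise. This proves~(c).

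It remains to check (d) for a new pocket $K'$. There are three possibilities.
\begin{enumerate}
\item $K'$ does not meet $B$. Then it lies in a component $M$ of $J-V(B)$. We have $N(K')\subset\{c,p,q\}$ if $M=M_p$, and $N(K')\subset\{c_M,q\}$ otherwise.
\item $K'$ meets $B$ but not $Z$. Then it is a component of $B-V(C)$ with no edges outside $B$. So $N(K')$ consists of at most three nodes of $C$.
\item $K'$ meets $Z$. Then it consists of a component of $B-V(C)$ meeting $Z$, together with those $M$ for which $c_M$ belongs to this component. The set $M_p$ is not among them, since $c\in C$. So $N(K')$ consists of at most two nodes of $C$ and possibly $q$.
\end{enumerate}
Thus $|N(K')|\le3$. If $K'$ has two neighbors, a path in $U'$ between them shows that they are incident with a common face of $\oKp$. If it has three neighbors, all on $C$, we use the arcs of $C$ between them.

In the two remaining situations all neighbors escape. In (1), with $N(K')=\{c,p,q\}$, the node $c$ escapes to $w$ along $C$. In (3), let $N(K')=\{x,y,q\}$ with $x,y\in C$. If $y\ne w$, then $x$ escapes to $w$ along $C-y$. If $y=w$, then $x$ escapes by going along $C-w$ to $c$, and from there through $M_p$ to $p$. The same argument applies to $y$. This completes the proof of~(d).
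\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:core}]
By Lemma~\ref{l:start}, we may choose an admissible pair $(\sigma,U)$ with $U$ as large as possible. By Lemmas~\ref{l:grow} and~\ref{l:mono}, every node outside $U$ is a triangle surrounded by a trivial obstacle, and its neighbors lie in $U$. By (c), the three vertices of such a triangle have the same color.

By (b), exactly two linking classes meet $U$. Let $X$ be any other class, say a black one; it consists of triangles. Suppose that all their vertices are black. Then every black face at such a vertex belongs to $X$, and so every edge at such a vertex is a side of a triangle of $X$. As $G$ is connected, $X$ contains all black faces, contrary to~(a).

Hence some triangle of $X$ has three white vertices. It is then the only element of $X$, and its boundary is a trail. If there are $k$ such classes, we obtain $k$ distinct trails, and by Lemma~\ref{l:count} the total number of trails is $k+1$.
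\end{proof}

\section{Vertices of degree four and the main theorem}\label{sec:main}

Lemma~\ref{l:kotzig} suggests that only heavy obstacles should matter. To make use of this, we first lengthen all the others.

\subsection{Encircling the vertices of degree four}

Let $G'$ be obtained from $G$ by drawing a small circle around each vertex of degree four. The four points where a circle crosses the half-edges become new vertices of degree four. The faces outside the circles keep their colors, and each circle contains four new triangles. Then $G'$ is a plane Eulerian graph with the same heavy vertices and heavy triangles as $G$. Put $G''=(G')'$. The triangles inside the circles of this second round will be called \emph{small}.

\begin{lemma}\label{l:circles}
Every short obstacle of $G''$ is either the trivial obstacle around a small triangle, or a short heavy obstacle of $G$.
\end{lemma}

\begin{proof}
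In the black incidence graph, a vertex of degree four can be regarded as an edge $ab$ between two black faces, possibly equal. Drawing the circle replaces it by the five edges $as$, $at$, $st$, $sb$, $tb$, where $s$ and $t$ are the two new black triangles. The cycles $ast$ and $bst$ are the trivial obstacles around the two new white triangles. Call these two cycles and the cycle $asbt$ \emph{local}. The same description applies to the white incidence graph.

A path from $a$ to $b$ uses at least two of the five edges. So every obstacle of $G'$ that is not local arises from an obstacle of $G$ by replacing each vertex of degree four by at least two vertices of degree four.

Now take a short obstacle of $G''$. If it is local for the second round, it surrounds a small triangle. Otherwise it arises from an obstacle of $G'$ with at most one vertex of degree four. The latter is not local, so it arises from an obstacle of $G$ with no vertex of degree four. Vertices of degree two lie on no obstacles. Hence this obstacle is heavy, and it is unchanged in both rounds.
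\end{proof}

\subsection{The main theorem}

\begin{theorem}\label{thm:main}
Let $G$ be a plane Eulerian graph in which every short heavy obstacle is trivial. Then $G$ has a state in which every trail but one is the boundary of a heavy triangle.
\end{theorem}

\begin{proof}
If all degrees are two, there is nothing to prove. Otherwise, by Lemma~\ref{l:circles}, Theorem~\ref{thm:core} applies to $G''$. It gives a state $\sigma$ of $G''$ with one distinguished trail, all the other trails being boundaries of triangles surrounded by trivial obstacles. By the same lemma, each of these triangles is small or heavy.

Pull apart the pairs prescribed by $\sigma$ at the heavy vertices only, both in $G$ and in $G''$. We obtain plane graphs $G_0$ and $G_0''$, possibly disconnected, with all degrees two or four. The second arises from the first by the two rounds of encircling, so their connected components correspond to each other. Each trail of $\sigma$ lies in one component of $G_0''$.

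Consider a component of $G_0''$ not containing the distinguished trail. All its edges are sides of small or heavy triangles. It has no vertex of degree four: otherwise it would contain a circle of the second round, and an edge leaving this circle outwards is a side of neither a small nor a heavy triangle. So this component is the boundary of a single heavy triangle.

Thus all components of $G_0$ but one are boundaries of heavy triangles. Applying Lemma~\ref{l:kotzig} to the remaining component gives the pairings at the vertices of degree four, and with them the required state of $G$.
\end{proof}

\begin{corollary}\label{cor:girth}
If every heavy obstacle of a plane Eulerian graph has length at least four, then this graph has an A-trail.
\end{corollary}

\begin{proof}
Theorem~\ref{thm:main} applies. Each heavy triangle left out in its proof is surrounded by a heavy obstacle of length three, so there are none.
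\end{proof}

Combining Theorem~\ref{thm:main} with Lemma~\ref{l:four}, we arrive at our result on Fleischner's conjecture.

\begin{corollary}\label{cor:four}
Every simple 4-connected plane Eulerian graph has a state in which every trail but one is the boundary of a heavy triangle. In particular, if each triangular face has a vertex of degree four, then the graph has an A-trail.
\end{corollary}

\section{Miscellaneous}\label{sec:misc}

\subsection{Sharpness}

The argument of Lemma~\ref{l:four} shows that a simple 3-connected plane Eulerian graph has no obstacles of length one or two. Some of these graphs have no A-trail, and deciding whether a given one does is NP-complete~\cite{AF}. So the number four in Corollary~\ref{cor:girth} cannot be lowered.

\subsection{Finding the trail}

The proofs are constructive. If $G$ has $m$ edges, then $G''$ has $O(m)$ edges, so Lemma~\ref{l:grow} is applied $O(m)$ times. Each application needs at most one block decomposition and one Tutte path, and A.~Schmid and J.~Schmidt~\cite{SS} showed that Tutte paths can be computed in quadratic time. Hence the states of Theorem~\ref{thm:main} and of both corollaries can be found in polynomial time.

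\subsection{An open question}

Fleischner's conjecture is now known at two opposite ends: for triangulations by~\cite{OpenAI}, and for graphs without heavy triangles by Corollary~\ref{cor:four}. In between, the difficulty is that Tutte's theorem gives no control over the side of the cycle on which an omitted node lies. A triangle whose vertices receive its own color is harmless, while one whose vertices receive the other color becomes a separate trail. Theorem~\ref{thm:main} suggests a form of the conjecture that does not mention connectivity.

\begin{problem}
Does a plane Eulerian graph have an A-trail whenever all its short heavy obstacles are trivial?
\end{problem}

\end{document}
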